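\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{openproblem}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{lip}

\begin{document}
\title{Isoperimetric sets with dense boundary\\ for almost every volume
\footnote{{\it Keywords\,}: isoperimetric set, metric measure space, Poincar\'e inequality, topological regularity, density estimate, Baire category.}}
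\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in a compact geodesic space with a doubling measure and a Poincar\'e inequality, it can happen for almost every volume that all isoperimetric sets have the whole space as their boundary. In the other direction, every compact space with such a measure admits a dense set of volumes at which all isoperimetric sets are essentially open and satisfy density estimates.
\end{abstract}

\section{Introduction}

A Euclidean set that minimizes perimeter under a volume constraint agrees with an open set up to a null set, and so does its complement, see \cite{GMT}. The same holds in Carnot groups \cite{LR} and in noncollapsed RCD spaces \cite{APP}. A natural general setting is that of \emph{PI spaces}, that is, metric spaces with a doubling measure and a $(1,1)$-Poincar\'e inequality. Antonelli, Pasqualetto, Pozzetta and Violo \cite{APPV} proved the result in length PI spaces that have a certain deformation property, and they asked whether this property is needed. Pasqualetto and Rajala \cite{PR} showed that it is. They constructed a planar weight for which the complement of a dense union of discs is isoperimetric and has no representative with an interior point.

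The example of \cite{PR} concerns one specially chosen volume, and the complement of the irregular set is open. This leaves two questions about what remains of topological regularity in PI spaces, and to our knowledge neither has been answered. Must an isoperimetric set at least have an interior point or an exterior point? And are irregular isoperimetric sets confined to exceptional volumes?

We answer both questions in the negative. Say that $E$ has \emph{dense boundary} if both $E$ and its complement have positive measure in every nonempty open set. Our main result, Theorem~\ref{thm:main}, concerns the $n$-torus, $n\ge2$, with a generic weight whose logarithm is the sum of a continuous function and a $W^{1,n}$ function. Every such weight gives a PI space. For the metric induced by the maximum norm, we show that for \emph{Lebesgue almost every volume, every isoperimetric set has dense boundary}. For an arbitrary norm, including the Euclidean one, we obtain this for a residual set of volumes. ``Almost every'' cannot be improved to ``every'': by Theorem~\ref{thm:good}, each compact PI space has a dense set of volumes at which the full regularity theory holds. Finally, Theorem~\ref{thm:bounded} gives an isoperimetric set with dense boundary for the Euclidean metric and a weight bounded above and below, which is the class of spaces used in \cite{PR}. In contrast, on smooth $8$-dimensional manifolds a generic choice of metric and volume improves regularity, see \cite{MNP}.

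The proof of the main result has two steps. A small perturbation of the weight pins the boundaries of minimizers, so that small changes of volume become expensive. Then we make the weight very small near a prescribed point, which is a small perturbation in $W^{1,n}$. A little ball at that point becomes the cheapest way to adjust the volume. Weights that make a prescribed family of balls cheap already appear in \cite{PR} and in the unbounded isoperimetric set of \cite{CP}. To treat most volumes at once, we round arbitrary sets to a grid, as is familiar for the $\ell^1$-anisotropic total variation (see e.g.\ \cite{LMM}), and apply a covering argument on the volume axis.

\section{Preliminaries}

This section fixes the notation and collects standard facts.

Let $(X,d)$ be a compact metric space with at least two points, and let $\mu$ be a finite Borel measure on $X$. We call $(X,d,\mu)$ a PI space if there are constants $C_d,C_P,\lambda\ge1$ such that $0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))$ and
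\[
\int_{B(x,r)}|u-u_{B(x,r)}|\,d\mu\le C_Pr\int_{B(x,\lambda r)}\lip u\,d\mu
\]
for all balls and all Lipschitz functions $u$. Here $u_B$ is the mean value over $B$, and $\lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$. The perimeter of a Borel set $E$ is
\[
P(E):=\inf\Big\{\liminf_{i\to\infty}\int_X\lip u_i\,d\mu:\ u_i\colon X\to[0,1]\text{ Lipschitz},\ u_i\to\chi_E\text{ in }L^1(\mu)\Big\}.
\]
It is lower semicontinuous in $L^1(\mu)$, invariant under complements and subadditive under unions. For Lipschitz $u$ we have
\begin{equation}\label{eq:coarea}
\int_0^1P(\{u>s\})\,ds\le\int_X\lip u\,d\mu.
\end{equation}
In a PI space, a sequence of sets with bounded perimeters has a subsequence converging in $L^1(\mu)$. For these facts see \cite{M}. Moreover, $\mu$ has no atoms, and the Sobolev inequality (see \cite[Chapters 4 and 5]{BB}) gives $s>1$ and $C_S$, depending only on $C_d,C_P,\lambda$, such that
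\begin{equation}\label{eq:sobolev}
\Big(\frac{\mu(G)}{\mu(B)}\Big)^{1-1/s}\le C_SR\,\frac{P(G)}{\mu(B)}\qquad\text{for }G\subset B=B(x,R),\ \ R<\frac{\diam X}{8}.
\end{equation}

The isoperimetric profile is $\II(v):=\inf\{P(E):\,\mu(E)=v\}$. A set $E$ is \emph{isoperimetric} if $P(E)=\II(\mu(E))<\infty$. We denote by $I_E$ and $O_E$ the sets of points where $E$ has density $1$ and $0$, respectively, and we let $\partial^*E:=X\setminus(I_E\cup O_E)$. We say that $E$ is \emph{trivial in} an open set $U$ if $\mu(U\cap E)=0$ or $\mu(U\setminus E)=0$. Thus $E$ has dense boundary exactly when it is not trivial in any nonempty open set.

Our examples live on the torus $\T:=\R^n/\Z^n$, $n\ge2$. We write $|E|$ for Lebesgue measure and $\HH$ for the Euclidean $(n-1)$-dimensional Hausdorff measure, and we let
\[
\beta:=\frac{n-1}{n}.
\]
On $\T$, the symbol $B(x,r)$ denotes a Euclidean ball. We fix a norm $\|\cdot\|$ on $\R^n$, with dual norm $\|\cdot\|_*$, and let $d$ be the induced geodesic metric on $\T$. Then $\lip u=\|\nabla u\|_*$ almost everywhere. For a weight $w$ we let $\mu_w:=w\,dx$, and $P_w$ is the perimeter of $(\T,d,\mu_w)$.

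We also need an auxiliary functional. A \emph{tension} is a lower semicontinuous function $m$ on $\T$ that is bounded above and bounded away from zero. If $E$ has finite Euclidean perimeter and normal $\nu_E$, let
\[
S_m(E,A):=\int_{A\cap\partial^*E}m\,\|\nu_E\|_*\,d\HH,\qquad S_m(E):=S_m(E,\T).
\]
For other sets let $S_m(E):=\infty$. If $m$ is continuous, then $S_m=P_m$, by mollification and Reshetnyak's lower semicontinuity theorem, see \cite{AFP}. Every tension is an increasing limit of continuous ones, so $S_m$ is lower semicontinuous in $L^1$. Hence
\[
\II_m(v):=\inf\{S_m(E):\,\mu_m(E)=v\}
\]
is attained for all $v\in[0,\mu_m(\T)]$. We call the optimal sets \emph{$m$-minimizers}.

If $E$ and $F$ have finite perimeter, then up to $\HH$-null sets
\begin{equation}\label{eq:symdiff}
\partial^*(E\sd F)=\partial^*E\sd\partial^*F,
\end{equation}
and the normals of $E$, $F$ and $E\sd F$ agree up to sign where their boundaries overlap, see \cite[Chapter 16]{Mag}. The isoperimetric inequality on $\T$ reads
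\begin{equation}\label{eq:isop}
\min\{|E|,1-|E|\}^\beta\le C(n)\,\HH(\partial^*E).
\end{equation}
Finally, by Fubini's theorem, for every measurable $G\subset\T$ and $r\le1/4$ there is a point $x$ with
\begin{equation}\label{eq:fubini}
|G\cap B(x,r)|\ge|G|\,|B(x,r)|.
\end{equation}

\section{A dense set of good volumes}

We begin with the positive result, which is also used in the proof of Proposition~\ref{prop:anynorm}. The volumes are selected by penalization. The density estimate then follows from the classical differential inequality; compare \cite{KKLS}, where it is proved for quasiminimal sets in PI spaces.

\begin{theorem}\label{thm:good}
Let $X$ be a compact PI space. There is a dense set of volumes $v\in(0,\mu(X))$ with the following property. Isoperimetric sets of volume $v$ exist, and there are $\Lambda,r_0>0$ such that each such set $E$ satisfies
\begin{equation}\label{eq:penalized}
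P(E)\le P(F)+\Lambda|\mu(F)-v|\qquad\text{for all Borel sets }F.
\end{equation}
Moreover, $I_E$ and $O_E$ are open, and
\[
c\le\frac{\mu(E\cap B(x,R))}{\mu(B(x,R))}\le1-c\qquad\text{for }x\in\partial^*E,\ \ 0<R<r_0,
\]
where $c>0$ depends only on $C_d,C_P,\lambda$.
\end{theorem}

\begin{proof}
By \eqref{eq:coarea} and the density of Lipschitz functions in $L^1(\mu)$, every Borel set can be approximated by sets of finite perimeter. Since $\mu$ has no atoms, $\II$ is finite on a dense subset of $[0,\mu(X)]$. By compactness, $\II$ is lower semicontinuous and is attained wherever it is finite.

Take $v_1\in(0,\mu(X))$ with $\II(v_1)<\infty$, and let $v$ minimize the function $t\mapsto\II(t)+\Lambda|t-v_1|$. Then $|v-v_1|\le\II(v_1)/\Lambda$, which is small when $\Lambda$ is large. The triangle inequality gives $\II(v)\le\II(t)+\Lambda|t-v|$ for all $t$. This proves \eqref{eq:penalized} for a dense set of volumes.

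Let $E$ satisfy \eqref{eq:penalized}, fix $x\in X$, and write $B_r:=B(x,r)$ and $\varphi(r):=\mu(E\cap B_r)$. For almost every $r$ we have
\[
P(E\cap B_r)+P(E\setminus B_r)\le P(E)+2\varphi'(r).
\]
To see this, take a $1/\delta$-Lipschitz cutoff $\zeta$ between $B_r$ and $B_{r+\delta}$. Apply the inequality $\lip(\zeta u)+\lip((1-\zeta)u)\le\lip u+2u\lip\zeta$ to an optimal sequence for $P(E)$, and let $\delta\to0$. Combining this with \eqref{eq:penalized} for $F=E\setminus B_r$, we get
\[
P(E\cap B_r)\le2\varphi'(r)+\Lambda\varphi(r).
\]
Let $r<R<r_0:=\min\{\diam X/8,\,1/(2C_S\Lambda)\}$. By \eqref{eq:sobolev} we have $\varphi(r)\le C_SR\,P(E\cap B_r)$, and so $P(E\cap B_r)\le4\varphi'(r)$. Suppose that $\varphi(r)>0$ for all $r>0$. Using \eqref{eq:sobolev} again, we find that
\[
\frac{d}{dr}\Big(\frac{\varphi(r)}{\mu(B_R)}\Big)^{1/s}\ge\frac{1}{4sC_SR}\qquad\text{for almost every }r<R.
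\]
Hence $\varphi(R)\ge(4sC_S)^{-s}\mu(B_R)$. The same argument applies to $X\setminus E$. Thus at each point either $E$ is trivial in a neighborhood, or both density bounds hold for all $R<r_0$. The claims follow.
\end{proof}

\section{A class of weights}

Let $\A:=C(\T)+W^{1,n}(\T)$, with the norm
\[
\|f\|_{\A}:=\inf\{\|f_0\|_\infty+\|g\|_{W^{1,n}}:\,f=f_0+g,\ f_0\in C(\T)\}.
\]
This is a Banach space in which the continuous functions are dense. In this section we show that the weights $e^f$, $f\in\A$, give PI spaces, and that their isoperimetric sets are stable under perturbation. The first lemma is close to known results on strong $A_\infty$ weights, see \cite{BHS}, but we include a direct proof.

\begin{lemma}\label{lem:PI}
Let $f\in\A$ and $w:=e^f$. Then $(\T,d,\mu_w)$ is a PI space, and it has isoperimetric sets of every volume.
\end{lemma}

\begin{proof}
Since smooth functions are dense in $W^{1,n}$, we can write $f=f_0+g$ with $f_0$ continuous and $\|g\|_{W^{1,n}}$ as small as we wish. Neither the bounded factor $e^{f_0}$ nor the choice of norm affects the PI property. So we may assume that $w=e^g$ and that the norm is Euclidean.

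The BMO seminorm of $g$ is small. By the John--Nirenberg inequality, the mean value of $e^{2|g-g_B|}$ over any ball $B$ is bounded by a constant. Hence $\mu_w$ is doubling and $w\in L^2$. It follows that $w\in W^{1,1}$, with $\nabla w=w\nabla g$.

Let $\Omega$ be either a ball of radius at most $1/4$ or all of $\T$. Let $u$ be Lipschitz, and let $k$ be a median of $u$ in $\Omega$ with respect to Lebesgue measure. The function $\phi:=(u-k)_\pm w$ vanishes on at least half of $\Omega$. The Sobolev--Poincar\'e and H\"older inequalities give
\[
\|\phi\|_{L^{1/\beta}(\Omega)}\le C\int_\Omega|\nabla\phi|\,dx\le C\int_\Omega|\nabla u|\,w\,dx+C\|\nabla g\|_{L^n}\|\phi\|_{L^{1/\beta}(\Omega)}.
\]
The last term can be absorbed on the left. Thus
\[
\int_\Omega|u-k|\,w\,dx\le C|\Omega|^{1/n}\int_\Omega|\nabla u|\,w\,dx,
\]
which implies the Poincar\'e inequality.

Since $e^g\in W^{1,1}$, its integrals over hyperplanes are uniformly bounded. Therefore every slab $\{0<x_1<t\}$ has finite perimeter. These slabs attain all volumes, and existence follows by compactness.
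\end{proof}

\begin{definition}
Let $U\subset\T$ be nonempty and open. For $f\in\A$ and $w=e^f$, let $Z(f,U)$ be the set of $t\in[0,1]$ such that some isoperimetric set of $(\T,d,\mu_w)$ of volume $t\mu_w(\T)$ is trivial in $U$. For a tension $m$, define $Z^*(m,U)$ in the same way, using $m$-minimizers of volume $t\mu_m(\T)$.
\end{definition}

Both sets contain $0$ and $1$, and they are invariant under $t\mapsto1-t$. If $m$ is continuous, then $Z^*(m,U)=Z(\log m,U)$.

\begin{lemma}\label{lem:stability}
Let $m$ be a tension, let $f_j\in\A$, and let $w_j:=e^{f_j}$. Assume one of the following:
\begin{itemize}
\item[(a)] $m$ is continuous and $f_j\to\log m$ in $\A$;
\item[(b)] the $w_j$ are continuous and increase pointwise to $m$.
\end{itemize}
If $O\subset\R$ is open and contains $Z^*(m,U)$, then $Z(f_j,U)\subset O$ for all large $j$.
\end{lemma}

\begin{proof}
We first check that $w_j\to m$ in $L^1$ and that the following hold.
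\begin{itemize}
\item[(1)] If $P_{w_j}(E_j)$ is bounded, then a subsequence of the $E_j$ converges in $L^1$ to a set $E$ with $S_m(E)\le\liminf_j P_{w_j}(E_j)$.
\item[(2)] For every set $F$ there are sets $G_j$ with $|G_j\sd F|\to0$ and $\limsup_jP_{w_j}(G_j)\le S_m(F)$.
\item[(3)] For all $x$ and all $r\le1/8$ we have $P_{w_j}(B(x,r))\le Cr^{n-1}+\eps_j$, where $\eps_j\to0$ and $C$ is independent of $j,x,r$.
\end{itemize}
In case (b), (1) follows from the lower semicontinuity of each $S_{w_k}$ and monotone convergence. In (2) we take $G_j=F$, and (3) is obvious.

In case (a), write $w_j=me^{a_j}V_j$ with $V_j=e^{g_j}$, where $a_j\to0$ uniformly and $g_j\to0$ in $W^{1,n}$. By the John--Nirenberg inequality, $V_j\to1$ in $L^2$, and hence in $W^{1,1}$. In particular $w_j\to m$ in $L^1$.

For (1), choose Lipschitz functions $u_j\colon\T\to[0,1]$ with
\[
\int|u_j-\chi_{E_j}|\,w_j\,dx\le\frac1j,\qquad\int\|\nabla u_j\|_*\,w_j\,dx\le P_{w_j}(E_j)+\frac1j.
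\]
Then $\|u_jV_j-\chi_{E_j}\|_{L^1}\to0$, and
\[
\int\|\nabla(u_jV_j)\|_*\,m\,dx\le e^{\|a_j\|_\infty}\Big(P_{w_j}(E_j)+\frac1j\Big)+C\|\nabla V_j\|_{L^1}.
\]
Now (1) follows from compactness and lower semicontinuity in $\mathrm{BV}(\T)$.

For (2), let $\eps\in(0,1/4)$. Take a Lipschitz function $u\colon\T\to[0,1]$ with $\|u-\chi_F\|_{L^1}\le\eps^2$ and $\int\|\nabla u\|_*m\,dx\le S_m(F)+\eps$. By \eqref{eq:coarea}, for large $j$ there is $s_j\in(\eps,1-\eps)$ with
\[
P_{w_j}(\{u>s_j\})\le\frac{S_m(F)+2\eps}{1-2\eps},\qquad|\{u>s_j\}\sd F|\le\eps.
\]
A diagonal argument gives (2).

For (3), integration along rays gives $\int_{\partial B(x,t)}|W|\,d\HH\le C(n)\|W\|_{W^{1,1}}$ for $W\in W^{1,1}(\T)$ and almost every $t\le1/4$. We apply this to $W=V_j-1$ and test the perimeter with radial cutoff functions.

Now suppose that the conclusion fails. Along a subsequence we have $t_j\in Z(f_j,U)\setminus O$ and $t_j\to t\notin O$. In particular $0<t<1$. Let $E_j$ be corresponding isoperimetric sets that are trivial in $U$. Let $F$ be an $m$-minimizer of volume $t\mu_m(\T)$, and take $G_j$ from (2). Fix $r\le1/8$. By \eqref{eq:fubini}, there are balls $B_j,B_j'$ of radius $r$ such that $\mu_{w_j}(B_j\cap G_j)$ and $\mu_{w_j}(B_j'\setminus G_j)$ stay bounded away from zero. On the other hand, $\mu_{w_j}(G_j)-t_j\mu_{w_j}(\T)\to0$. So for large $j$ we can give $G_j$ the volume $t_j\mu_{w_j}(\T)$ by adding or removing a ball of radius at most $r$. By (3),
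\[
\limsup_{j\to\infty}P_{w_j}(E_j)\le S_m(F)+Cr^{n-1}.
\]
Let $r\to0$. By (1), a subsequence of the $E_j$ converges to an $m$-minimizer of volume $t\mu_m(\T)$, and this set is trivial in $U$. Thus $t\in Z^*(m,U)\subset O$, a contradiction.
\end{proof}

\section{Perturbing the weight}

In this section we make $Z^*(m,U)$ small in two different senses. Both constructions use the fact that points have zero $n$-capacity, in the following form.

\begin{lemma}\label{lem:dip}
Let $W\subset\T$ be nonempty and open, and let $\kappa,\tau>0$ and $0<b_-\le b_+$. There are $h_0>0$ and a Lipschitz function $g\le0$, compactly supported in $W$ and with $\|g\|_{W^{1,n}}\le\tau$, such that the following holds. If $b$ is a tension with $b_-\le b\le b_+$, if $m:=be^g$, and if $0<h\le h_0$, then there is a ball $B\subset W$ with
\[
\mu_m(B)=h\qquad\text{and}\qquad S_m(B)\le\kappa h^\beta.
\]
\end{lemma}

\begin{proof}
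Let $x_0\in W$, $\gamma\in(0,1)$ and $0<r_0<R$, and define
\[
g(x):=(\log\gamma)\min\Big\{1,\Big(\frac{\log(R/|x-x_0|)}{\log(R/r_0)}\Big)_+\Big\}.
\]
We have $\int|\nabla g|^n\,dx=C(n)|\log\gamma|^n(\log(R/r_0))^{1-n}$. So for any $\gamma$, the function $g$ is supported in $W$ and $\|g\|_{W^{1,n}}\le\tau$, provided that $R$ and $r_0/R$ are small. Let $h_0:=\gamma b_-|B(x_0,r_0)|$. For $h\le h_0$ there is a ball $B=B(x_0,r)$ with $r\le r_0$ and $\mu_m(B)=h$. Then $\gamma b_-|B|\le h$, and so
\[
S_m(B)\le C\gamma b_+r^{n-1}\le Cb_+b_-^{-\beta}\gamma^{1/n}h^\beta,
\]
where $C$ depends only on $n$ and the norm. It remains to choose $\gamma$ small.
\end{proof}

We call a tension $m$ a \emph{$\tau$-perturbation} of $f\in C(\T)$ if there is a Lipschitz function $g$ with $\|g\|_{W^{1,n}}\le\tau$ and $|\log m-f-g|\le2\tau$ everywhere. Throughout, $0<\tau\le1$.

\begin{proposition}\label{prop:anynorm}
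Let $f\in C(\T)$, let $U$ be nonempty and open, and let $J\subset(0,1)$ be a nonempty open interval. For every $\tau$ there is a $\tau$-perturbation $m$ of $f$ such that $Z^*(m,U)$ misses a nondegenerate closed subinterval of $J$.
\end{proposition}

\begin{proof}
Let $w:=e^f$, $w_+:=\max w$ and $V:=\mu_w(\T)$. We may assume that $1/2\notin J$. By Theorem~\ref{thm:good}, there is a set $E$ of volume $v:=\mu_w(E)$, with $v/V\in J$, that satisfies \eqref{eq:penalized} for $P=S_w$ and has open $I_E$ and $O_E$. Then $\Sigma:=\partial^*E$ is closed and has Lebesgue measure zero. Choose a closed ball $K\subset U\setminus\Sigma$. After replacing $E$ by its complement and $J$ by $1-J$ if necessary, we have $K\subset I_E$. Define the tension $\theta$ by $\theta:=1$ on $\Sigma$ and $\theta:=1+\tau$ elsewhere.

Let $F$ have finite perimeter, and set
\[
D:=E\sd F,\quad\delta:=|\mu_w(F)-v|,\quad a:=S_w(F,\T\setminus\Sigma),\quad a':=S_w(E,\T\setminus\partial^*F).
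\]
By \eqref{eq:symdiff} we have $a+a'=S_w(D)$, and by \eqref{eq:penalized} we have $a-a'=S_w(F)-S_w(E)\ge-\Lambda\delta$. Therefore
\[
S_{w\theta}(F)-S_w(E)=(1+\tau)a-a'=\frac\tau2(a+a')+\Big(1+\frac\tau2\Big)(a-a')\ge\frac\tau2S_w(D)-2\Lambda\delta.
\]
Let $\delta_0:=|2v-V|/2>0$. If $\delta\le\delta_0$, then $\mu_w(\T\setminus D)\ge|\mu_w(F)-(V-v)|\ge\delta_0$. So by \eqref{eq:isop} there is $c_0>0$, independent of $F$, such that
\begin{equation}\label{eq:pinning}
S_{w\theta}(F)\ge S_w(E)+c_0|D|^\beta-2\Lambda\delta\qquad\text{whenever }\delta\le\delta_0.
\end{equation}

Let $W\subset K$ be an open ball, and let $\sigma:=\mu_w(W)$. Take $g$ from Lemma~\ref{lem:dip} with $\kappa:=c_0(2w_+)^{-\beta}/2$, $b_-:=\min w$ and $b_+:=2w_+$. Then $m:=w\theta e^g$ is a $\tau$-perturbation of $f$. We take $W$ so small that
\[
\sigma\le\delta_0/2,\qquad4\Lambda\sigma\le c_0|K|^\beta,\qquad\mu_m(E)/\mu_m(\T)\in J.
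\]

Let $h>0$ be small, and let $F$ be an $m$-minimizer of volume $\mu_m(E)-h$. Removing from $E$ the ball given by Lemma~\ref{lem:dip}, we see that $S_m(F)\le S_w(E)+\kappa h^\beta$. Suppose that $F$ is trivial in $U$. Then $S_m(F)=S_{w\theta}(F)$, and there are two cases.

If $|K\setminus F|=0$, then $\delta=h/(1+\tau)$ and $|D|\ge h/(2w_+)$. Now \eqref{eq:pinning} gives $2\kappa h^\beta-2\Lambda h\le\kappa h^\beta$.

If $|K\cap F|=0$, then $\delta\le h+\sigma$ and $|D|\ge|K|$. Now \eqref{eq:pinning} gives $c_0|K|^\beta/2-2\Lambda h\le\kappa h^\beta$.

Both inequalities fail for small $h$. Thus $(\mu_m(E)-h)/\mu_m(\T)\notin Z^*(m,U)$ for all small $h>0$.
\end{proof}

In the rest of this section, $\|\cdot\|$ is the maximum norm. Then $\|\cdot\|_*$ is the $\ell^1$ norm, and
\[
S_m(E)=\sum_{i=1}^n\int_{\T}m\,d|D_i\chi_E|.
\]
This allows us to pin all sets at the same time.

Let $\rho\le1/3$ be the reciprocal of an integer. The \emph{$\rho$-cubes} are the cubes $z+[0,\rho]^n$ with $z\in\rho\Z^n$, and $\Gamma_\rho$ is the union of their boundaries. A \emph{$\rho$-step tension} is given by assigning a positive value to each $\rho$-cube; at each point it equals the least value among the cubes that contain the point. A $\rho$-step tension is also a $\rho/L$-step tension for every integer $L\ge1$.

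\begin{lemma}\label{lem:rounding}
Let $b$ be a $\rho$-step tension with $b\ge b_->0$, and let $E$ be a Borel set of finite perimeter. For $y\in(0,\rho)^n$, let $F_y$ be the union of those $\rho$-cubes $z+[0,\rho]^n$ for which $z+y\in E$. Then
\[
\rho^{-n}\!\int S_b(F_y)\,dy\le S_b(E),\qquad\rho^{-n}\!\int|F_y\sd E|\,dy\le\frac{\rho}{b_-}S_b(E,\T\setminus\Gamma_\rho).
\]
\end{lemma}

\begin{proof}
Consider two cubes $Q$ and $Q+\rho e_i$ with a common face $A\subset\{x_i=t\}$. Let $R_A$ be the interior of their union, and let $b_A$ be the smaller of their two values. Then $b=b_A$ on the relative interior of $A$, and $b\ge b_A$ on $R_A$. The mean contribution of $A$ to $S_b(F_y)$ is
\[
\frac{b_A}{\rho}\int_Q|\chi_E(x+\rho e_i)-\chi_E(x)|\,dx\le\int_{R_A}\Big(1-\frac{|x_i-t|}{\rho}\Big)\,b\,d|D_i\chi_E|,
\]
where the inequality follows by slicing in the direction $e_i$. For fixed $i$, the functions $(1-|x_i-t|/\rho)\chi_{R_A}$ add up to at most $1$. Summing over all faces gives the first estimate.

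The mean value of $|Q\cap(F_y\sd E)|$ is
\[
\rho^{-n}\int_Q\int_Q|\chi_E(x)-\chi_E(x')|\,dx\,dx'\le\rho\sum_{i=1}^n|D_i\chi_E|(\operatorname{int}Q),
\]
as one sees by changing one coordinate at a time. Summing over $Q$ gives the second estimate.
\end{proof}

\begin{proposition}\label{prop:maxnorm}
Let $\|\cdot\|$ be the maximum norm, let $f\in C(\T)$, let $U$ be nonempty and open, and let $0<\eta<1/2$. For every $\tau$ there is a $\tau$-perturbation $m$ of $f$ such that $Z^*(m,U)$ has outer measure at most $22\eta$.
\end{proposition}

\begin{proof}
\emph{Choice of $m$.} Take $N\ge3$ so large that $U$ contains a $1/N$-cube $K$, and that there is a $1/N$-step tension $b$ with rational values and $|\log b-f|\le\tau$. Let $b_-$ and $b_+$ be the least and the greatest value of $b$, and let $q$ be a common denominator of its values. Set
\[
M_0:=\frac{\tau b_-}{2b_+},\qquad\kappa:=\frac12\eta^{1+1/n}q^{-1/n}M_0.
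\]
Take $g$ and $h_0$ from Lemma~\ref{lem:dip}, applied with this $\kappa$, with $W=\operatorname{int}K$, and with the bounds $b_-$ and $2b_+$. Only now choose $\rho=1/(NL)$, with the integer $L$ so large that
\begin{equation}\label{eq:choice of rho}
\frac{4b_+}{\eta M}\le h_0,\qquad\text{where }M:=\frac{M_0}{\rho}.
\end{equation}
Let $\theta:=1$ on $\Gamma_\rho$ and $\theta:=1+\tau$ elsewhere. Then $m:=b\theta e^g$ is a $\tau$-perturbation of $f$, and $m\le2b_+$. Write $V:=\mu_m(\T)$. Comparison with slabs shows that $\II_m\le4b_+$.

Let $\mathcal F$ be the finite family of those unions of $\rho$-cubes that contain $K$. Their volumes belong to the progression
\[
\Pi:=\mu_m(K)+\ell\Z,\qquad\text{where }\ell:=(1+\tau)\rho^n/q\le V.
\]
Let $Y\subset[0,V]$ be the set of volumes of $m$-minimizers $E$ with $|U\setminus E|=0$. By passing to complements, it is enough to show that $Y$ has outer measure at most $11\eta V$.

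\emph{Rounding.} Let $v\in Y$, and let $E\supset U$ be a corresponding minimizer. The sets $F_y$ of Lemma~\ref{lem:rounding} belong to $\mathcal F$. Their boundaries lie in $\Gamma_\rho$ and avoid the support of $g$, so $S_m(F_y)=S_b(F_y)$. On the other hand,
\[
\II_m(v)=S_m(E)=S_b(E)+\tau S_b(E,\T\setminus\Gamma_\rho).
\]
Moreover, $M|\mu_m(F_y)-v|\le(\tau b_-/\rho)|F_y\sd E|$. By Lemma~\ref{lem:rounding}, the mean value of $S_m(F_y)+M|\mu_m(F_y)-v|$ is therefore at most $\II_m(v)$. So there is $F\in\mathcal F$ with
\begin{equation}\label{eq:rounded}
S_m(F)+M|\mu_m(F)-v|\le\II_m(v).
\end{equation}

\emph{Two exceptional sets.} We can only remove volume inside $K$, so we need a competitor in $\mathcal F$ whose volume exceeds $v$. For $t\in[0,V]$ define
\[
G(t):=\min\{S_m(F')+\eta M\mu_m(F'):\ F'\in\mathcal F,\ \mu_m(F')\ge t\}.
\]
This function is nondecreasing. Since $\T\in\mathcal F$, we have $0\le G\le\eta MV$. Let
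\begin{align*}
Y_1&:=\{v\in[0,V]:\ \dist(v,\Pi)<\eta\ell\},\\
Y_2&:=\{v\in[0,V]:\ G(v)-G(t)\ge M(v-t)\text{ for some }t\in[0,v)\}.
\end{align*}
The measure of $Y_1$ is at most $2\eta(V+2\ell)\le6\eta V$. Any disjoint family of intervals $[t,v]$ as in the definition of $Y_2$ has total length at most $(G(V)-G(0))/M\le\eta V$. By the $5$-covering theorem, the outer measure of $Y_2$ is at most $5\eta V$. It remains to prove that $Y\subset Y_1\cup Y_2$.

\emph{Conclusion.} Suppose that $v\in Y\setminus(Y_1\cup Y_2)$. Take $F$ as in \eqref{eq:rounded}, and let $t:=\mu_m(F)$. If $t\ge v$, then
\[
G(v)\le S_m(F)+\eta Mt\le\II_m(v)+\eta Mv.
\]
If $t<v$, then since $v\notin Y_2$,
\[
G(v)<G(t)+M(v-t)\le S_m(F)+\eta Mt+M(v-t)\le\II_m(v)+\eta Mv.
\]
In both cases, a set $F'\in\mathcal F$ that attains $G(v)$ satisfies
\[
S_m(F')+\eta Mh\le\II_m(v),\qquad\text{where }h:=\mu_m(F')-v\ge0.
\]
Since $v\notin Y_1$, we have $h\ge\eta\ell\ge\eta\rho^n/q$, and hence
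\[
\eta Mh^{1/n}\ge\eta^{1+1/n}q^{-1/n}M_0=2\kappa.
\]
By \eqref{eq:choice of rho} we also have $h\le h_0$. Lemma~\ref{lem:dip} now gives a ball $B\subset K\subset F'$ with $\mu_m(B)=h$ and $S_m(B)\le\kappa h^\beta\le\eta Mh/2$. The set $F'\setminus B$ has volume $v$, and
\[
S_m(F'\setminus B)\le S_m(F')+\eta Mh/2<\II_m(v).
\]
This is a contradiction.
\end{proof}

\section{Dense boundaries}

We now combine the preceding results to obtain the main theorem.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $d$ be the metric on $\T=\R^n/\Z^n$ induced by a norm. There is a residual set of functions $f\in C(\T)+W^{1,n}(\T)$ for which the following holds, with $w:=e^f$. The space $(\T,d,\mu_w)$ is a compact geodesic PI space that has isoperimetric sets of every volume. Moreover, let $\mathcal N$ be the set of volumes at which some isoperimetric set fails to have dense boundary. Then
\begin{itemize}
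\item[(i)] $\mathcal N$ is meager;
\item[(ii)] if the norm is the maximum norm, $\mathcal N$ has Lebesgue measure zero.
\end{itemize}
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:PI}. Let $\mathcal U$ be a countable base of nonempty open sets. Up to the factor $\mu_w(\T)$, the set $\mathcal N$ is the union of the sets $Z(f,U)$, $U\in\mathcal U$.

We begin with an observation. Suppose that $m$ is a $\tau$-perturbation of $f\in C(\T)$, with associated function $g$, and that $O\supset Z^*(m,U)$ is open. Choose continuous functions $w_j$ increasing to $m$, with $w_j\ge e^{f+g-2\tau}$. By Lemma~\ref{lem:stability}(b), for large $j$ the function $f':=\log w_j$ satisfies $Z(f',U)\subset O$. Also $\|f'-f\|_{\A}\le3\tau$. Since $f'$ is continuous, Lemma~\ref{lem:stability}(a) shows that $Z(f'',U)\subset O$ for all $f''$ in some neighborhood of $f'$ in $\A$.

Recall that $C(\T)$ is dense in $\A$. Let $U\in\mathcal U$, and let $J\subset(0,1)$ be an open interval with rational endpoints. Apply Proposition~\ref{prop:anynorm} and the observation, with $O$ the complement of the closed subinterval. We find that
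\[
\{f\in\A:\ Z(f,U)\text{ misses a nondegenerate subinterval of }J\}
\]
has dense interior. The intersection of these countably many sets is residual. For $f$ in this intersection every $Z(f,U)$ is nowhere dense, which proves (i).

For the maximum norm, Proposition~\ref{prop:maxnorm} and the observation show that
\[
\{f\in\A:\ Z(f,U)\text{ has outer measure less than }1/k\}
\]
has dense interior, for all $U\in\mathcal U$ and all integers $k\ge1$. Intersecting with these sets as well, we obtain (ii).
\end{proof}

\begin{corollary}
There is a compact geodesic PI space $X$ with the following two properties. For almost every volume, every representative of every isoperimetric set has topological boundary $X$. For a dense set of volumes, every isoperimetric set and its complement have open representatives.
\end{corollary}

\begin{proof}
By the Baire category theorem, the residual set in Theorem~\ref{thm:main} is nonempty. Use part (ii) for the first claim and Theorem~\ref{thm:good} for the second.
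\end{proof}

The weights in Theorem~\ref{thm:main} need not be comparable to $1$, and Lemma~\ref{lem:rounding} depends on the choice of norm. We have not been able to remove either restriction in the statement about almost every volume.

\begin{openproblem}
Is there a weight for which the conclusion of Theorem~\ref{thm:main}(ii) holds with the Euclidean norm? Is there one that is bounded above and away from zero?
\end{openproblem}

\section{A bounded weight}

For a single volume, both restrictions can be removed. In this section the norm is Euclidean, and $\omega:=|B(x,r)|/r^n$ for small $r$.

Let $\Theta\ge2$ be a constant to be chosen. A \emph{configuration} is a pair $(E,a)$ of the following kind. The set $E$ is the symmetric difference of finitely many balls, possibly none, whose boundary spheres are disjoint; we denote the union of these spheres by $\Sigma$. The function $a\colon\T\to(1,\Theta]$ is Lipschitz and equals $\Theta$ near $\Sigma$. The associated tension is $m:=1$ on $\Sigma$ and $m:=a$ elsewhere. The configuration is \emph{rigid} if $E$ is, up to null sets, the only $m$-minimizer of its volume. Write $N_t:=\{x:\,\dist(x,\Sigma)<t\}$.

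If $F$ has finite perimeter and $D:=E\sd F$, then \eqref{eq:symdiff} gives
\begin{equation}\label{eq:excess}
S_m(F)-S_m(E)=S_a(D,\T\setminus\Sigma)-\HH(\Sigma\cap\partial^*D).
\end{equation}
For small $\rho$, we can apply the Gauss--Green formula on each side of $\Sigma$ to the field $(1-\dist(\cdot,\Sigma)/\rho)_+\nabla\dist(\cdot,\Sigma)$. This yields
\begin{equation}\label{eq:trace}
\HH(\Sigma\cap\partial^*D)\le S_1(D,N_\rho\setminus\Sigma)+C(\Sigma,\rho)|D|.
\end{equation}

\begin{lemma}\label{lem:steps}
There are $\Theta,L\ge2$, depending only on $n$, such that the following holds for every rigid configuration $(E,a)$.
\begin{itemize}
\item[(i)] Let $0<\eta\le\min a-1$, and let $t>0$ be small enough. Let $a'\colon\T\to[1+\eta,\Theta]$ be Lipschitz, with $a'=\Theta$ on $N_t$, $a'=1+\eta$ on $N_{3t}\setminus N_{2t}$, and $a'=a$ outside $N_{4t}$. Then $(E,a')$ is rigid.
\item[(ii)] Let $x_0\notin\Sigma$, let $r>0$ be small enough, and let $B:=B(x_0,r)$. Let $\psi\colon\T\to[0,1]$ be $1/(Lr)$-Lipschitz, equal to $1$ on $B(x_0,Lr)$ and to $0$ outside $B(x_0,2Lr)$. Let $a':=\max\{a,\Theta\psi\}$. Then $(E\sd B,a')$ is rigid.
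\end{itemize}
\end{lemma}

\begin{proof}
In both cases, denote the new configuration by $(E',a')$, its union of spheres by $\Sigma'$, and its tension by $m'$. Let $F$ be an $m'$-minimizer with the same volume as $E'$, and let $D:=E\sd F$. Below, $C_*$ denotes constants that are independent of $t$, $r$ and $F$.

We claim that $|D|\to0$ as $t\to0$, respectively $r\to0$. Indeed, $S_{m'}(F)\le\HH(\Sigma')$, which tends to $\HH(\Sigma)=S_m(E)$. So any sequence of such minimizers has a subsequence converging to a set $F_\infty$, and $\mu_m(F_\infty)=\mu_m(E)$. Let $m_s$ equal $1$ on the closed $s$-neighborhood of $\Sigma$, respectively of $\Sigma\cup\{x_0\}$, and let it equal $m$ elsewhere. Eventually $m'\ge m_s$, so $S_{m_s}(F_\infty)\le S_m(E)$. Letting $s\to0$ gives $S_m(F_\infty)\le S_m(E)$. By rigidity $F_\infty=E$, which proves the claim.

(i) By \eqref{eq:excess} and \eqref{eq:trace},
\[
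(1+\eta)S_1(D,\T\setminus\Sigma)\le\HH(\Sigma\cap\partial^*D)\le S_1(D,\T\setminus\Sigma)+C_*|D|.
\]
Hence $\HH(\partial^*D)\le C_*|D|$. Since $|D|$ is small, \eqref{eq:isop} forces $|D|=0$.

(ii) Fix $\rho$ so that \eqref{eq:trace} holds, $a=\Theta$ on $N_\rho$, and $x_0\notin\overline{N_\rho}$. Let $A:=S_{m'}(D,\T\setminus\Sigma)$ and $T:=\HH(\Sigma\cap\partial^*D)$. From $S_{m'}(F)\le S_{m'}(E')$ and \eqref{eq:trace} we get
\[
A\le T+n\omega r^{n-1},\qquad\Theta T\le A+C_*|D|.
\]
Thus $\HH(\partial^*D)\le A+\Theta T\le4n\omega r^{n-1}+C_*|D|$. As $|D|\to0$, the last term can be absorbed by means of \eqref{eq:isop}. For small $r$ we obtain
\begin{equation}\label{eq:apriori}
|D|\le C_0r^n,\qquad S_{a'}(D,\T\setminus\partial B)\le A+\Theta T\le C_0r^{n-1},
\end{equation}
where $C_0$ depends only on $n$.

Let $R:=B(x_0,Lr)\setminus\overline B$, with $L$ so large that $C_0r^n\le|R|/2$. Recall that $a'=\Theta$ on $B\cup R$. The trace and Poincar\'e inequalities in the domains $B$ and $R$ give a constant $C_L=C(n,L)$ such that
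\begin{equation}\label{eq:small trace}
\Theta\,\HH(\partial B\cap\partial^*G)\le C_L\,S_{a'}(G,B\cup R)
\end{equation}
whenever $|G\cap B|\le|B|/2$ and $|G\cap R|\le|R|/2$.

Suppose that $|D\cap B|\le|B|/2$. Then $S_{a'}(D)\le(1+C_L)C_0r^{n-1}$ by \eqref{eq:apriori} and \eqref{eq:small trace}. Since $F$ and $E'$ have the same volume, $\mu_{a'}(D)\ge\Theta\omega r^n$. The H\"older and Sobolev inequalities, applied to $a'\chi_D$, give
\[
\Theta\omega r^n\le C|D|^{1/n}\Big(S_{a'}(D)+\int_D|\nabla a'|\,dx\Big)\le C_1r^n\Big(1+C_L+\frac\Theta L+C_*r\Big),
\]
where $C_1$ depends only on $n$. We fix $L$ so that also $C_1/L\le\omega/3$. Then we fix $\Theta\ge2(1+C_L)$ so that $C_1(1+C_L)\le\Theta\omega/3$. For small $r$ we reach a contradiction.

Therefore $|D\cap B|>|B|/2$, and \eqref{eq:small trace} applies to $D':=E'\sd F=D\sd B$. Let $A':=S_{a'}(D',\T\setminus\Sigma')$. By \eqref{eq:excess} for the new configuration, together with \eqref{eq:trace} and \eqref{eq:small trace},
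\[
A'\le\HH(\Sigma'\cap\partial^*D')\le\frac{1+C_L}{\Theta}A'+C_*|D'|\le\frac{A'}2+C_*|D'|.
\]
Hence $\HH(\partial^*D')\le C_*|D'|$. As in (i), it follows that $|D'|=0$.
\end{proof}

\begin{theorem}\label{thm:bounded}
Let $n\ge2$ and equip $\T$ with the Euclidean metric. There is a measurable weight $w\colon\T\to[1,\Theta]$ such that the Ahlfors regular geodesic PI space $(\T,d,\mu_w)$ has an isoperimetric set with dense boundary.
\end{theorem}

\begin{proof}
Let $\{U_k\}_{k\ge1}$ be a base of nonempty open sets. Start from the rigid configuration $(E_0,a_0):=(\emptyset,\Theta)$. At step $k$, first apply Lemma~\ref{lem:steps}(ii) with a ball $B_k=B(x_k,r_k)$, where $r_k\le2^{-k}$ and $B(x_k,2Lr_k)\subset U_k\setminus\Sigma_{k-1}$. Then apply Lemma~\ref{lem:steps}(i) with $\eta\le1/k$ and a small $t=t_k$. We obtain a rigid configuration $(E_k,a_k)$ with tension $m_k$, and $\HH(\Sigma_k)$ increases to a finite limit $p$. Define
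\[
u_k(x):=\min\{1,(3-\dist(x,E_k)/t_k)_+\}.
\]
We take $t_k$ so small that
\[
\|u_k-\chi_{E_k}\|_{L^1}\le\frac1k,\qquad\int|\nabla u_k|\,a_k\,dx\le\Big(1+\frac1k\Big)\HH(\Sigma_k)+\frac1k.
\]
The set $W_j:=\{a_j\ne a_{j-1}\}\cup(E_j\sd E_{j-1})$ can be given arbitrarily small measure at step $j$. So we can arrange that
\begin{equation}\label{eq:tails}
\sum_{j>k}|W_j|<\min\{t_k/k,\,|B_k|\}\qquad\text{for all }k\ge1.
\end{equation}
Then $a_k$ converges almost everywhere to a weight $w$ with $1\le w\le\Theta$, and $E_k$ converges in $L^1$ to a set $E$. Both $U_k\cap E_k$ and $U_k\setminus E_k$ have measure at least $|B_k|$. By \eqref{eq:tails}, $E$ has dense boundary. Again by \eqref{eq:tails},
\[
P_w(E)\le\liminf_{k\to\infty}\int|\nabla u_k|\,w\,dx\le\liminf_{k\to\infty}\Big(\int|\nabla u_k|\,a_k\,dx+\frac\Theta k\Big)\le p.
\]

It remains to show that $P_w(F)\ge p$ whenever $\mu_w(F)=\mu_w(E)$. There is a constant $C_*$ such that for all $k$ and all measurable sets $G$,
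\[
S_{m_k}(G)\ge\HH(\Sigma_k)-C_*h^\beta,\qquad\text{where }h:=|\mu_{a_k}(G)-\mu_{a_k}(E_k)|.
\]
Indeed, $|E_k|$ and $1-|E_k|$ are bounded away from zero. So if $h$ is small, \eqref{eq:fubini} lets us correct the volume of $G$ with a ball of radius at most $Ch^{1/n}$, and we can use the minimality of $E_k$. If $h$ is not small, the right-hand side is negative for large $C_*$.

Let $u\colon\T\to[0,1]$ be Lipschitz. By the coarea formula, $\int|\nabla u|\,a_k\,dx\ge\int_0^1S_{m_k}(\{u>s\})\,ds$. Letting $k\to\infty$ and then using Jensen's inequality, we get
\[
\int|\nabla u|\,w\,dx\ge p-C_*\int_0^1|\mu_w(\{u>s\})-\mu_w(F)|^\beta\,ds\ge p-C_*\|u-\chi_F\|_{L^1(\mu_w)}^\beta.
\]
Hence $P_w(F)\ge p$, and $E$ is isoperimetric.
\end{proof}

\end{document}
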